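\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TC}{\mathsf{TC}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title[Topological complexity and nonpositive curvature]{Flat tori and the topological complexity of nonpositively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A closed $n$-manifold of negative curvature has the largest possible topological complexity, namely $2n$. We determine whether this persists in nonpositive curvature when the universal cover has no Euclidean factor. It does for real analytic metrics, and it fails for smooth ones in every dimension $n\ge 5$: each integer between $n+4$ and $2n$ is the topological complexity of a closed nonpositively curved $n$-manifold of rank one. Both results rest on a general inequality. If the topological complexity of a closed nonpositively curved $n$-manifold is at most $2n-m$, then almost every pair of points lies on a pair of freely homotopic flat $m$-tori. We prove the corresponding statements for sequential topological complexity as well.
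\end{abstract}

\maketitle

\section{Introduction}

The topological complexity $\TC(M)$ of a space $M$ was defined by Farber \cite{Far} in order to measure how discontinuous a motion planner on $M$ has to be. It counts the open sets needed to cover $M\times M$ if, on each of them, one must choose a path from $x$ to $y$ depending continuously on $(x,y)$. Asking for paths through $r$ prescribed points leads to Rudyak's sequential invariants $\TC_r(M)$, with $\TC_2=\TC$ \cite{Rud}. Precise definitions are in Section 2.

All of these invariants will be reduced, so that they vanish on contractible spaces. A closed $n$-manifold then satisfies $\TC_r(M)\le rn$, and we call $\TC_r(M)$ \emph{maximal} when equality holds.

For aspherical manifolds, maximality is known to follow from various forms of negative curvature. Farber and Mescher \cite{FM} showed that $\TC(M)\ge 2n-1$ if $\pi_1(M)$ is hyperbolic, and Dranishnikov \cite{Dra} improved this to $\TC(M)=2n$ for $n\ge2$. His theorem was extended to toral relatively hyperbolic groups by Li \cite{Li}, and to all $r$ by Hughes and Li \cite{HL}. Other possible extensions are discussed by Neofytidis \cite[Section 5]{Neo}. Here we consider closed manifolds of \emph{nonpositive} sectional curvature. Some hypothesis is needed, since the $n$-torus has topological complexity $n$, and the natural one leads to the following question. If the universal cover of a closed nonpositively curved manifold has no Euclidean de Rham factor, is its topological complexity maximal?

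The methods just mentioned depend on centralizers being small. For example, Espinosa Baro, Farber, Mescher and Oprea \cite{EFMO} prove that a closed aspherical $n$-manifold satisfies
\begin{equation}\label{centralizer}
\TC_r(M)\ge rn-\kappa,
\end{equation}
where $\kappa$ is the largest cohomological dimension of the centralizer of a non-trivial element of $\pi_1(M)$. In nonpositive curvature $\kappa$ can be $n-1$ even when there is no Euclidean factor, and then \eqref{centralizer} only says that $\TC(M)\ge n+1$.

We replace $\kappa$ by a geometric quantity, which depends on where the abelian subgroups are located in the manifold. A subgroup $A\cong\Z^m$ of $\pi_1(M)$ determines a free homotopy class of maps from the $m$-torus to $M$. Let $M_A\subseteq M$ be the union of the totally geodesic flat tori in this class. Define $m_r(M)$ to be the largest $m$ such that, for almost every $(x_1,\dots,x_r)\in M^r$, there is a subgroup $A\cong\Z^m$ with $x_1,\dots,x_r\in M_A$.

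\begin{thm}\label{main}
Let $M$ be a closed Riemannian $n$-manifold of nonpositive sectional curvature. Then $\TC_r(M)\ge rn-m_r(M)$ for every $r\ge 2$.
\end{thm}

In particular $\TC(M)=2n$ as soon as $M$ contains two non-empty open sets such that no closed geodesic through the first is freely homotopic to a closed geodesic through the second. An abelian group centralizes each of its elements, so $m_r(M)\le\kappa$, and Theorem \ref{main} is always at least as strong as \eqref{centralizer}. It answers the question affirmatively for analytic metrics.

\begin{cor}\label{analytic}
Let $M$ be a closed $n$-manifold with a real analytic metric of nonpositive sectional curvature, and let $d$ be the dimension of the Euclidean de Rham factor of its universal cover. Then $\TC_r(M)\ge rn-d$ for all $r\ge2$, with equality for some finite cover of $M$. If $d=0$, then $\TC_r(M)=rn$.
\end{cor}

For smooth metrics the answer is negative, even among manifolds of rank one, which are the closest to being negatively curved. Given a finite tree $\cT$, write $s_r(\cT)$ for the greatest number of edges in a subtree having at most $r$ leaves. Thus $s_2(\cT)$ is the diameter of $\cT$.

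\begin{thm}\label{trees}
Let $n\ge3$, and let $\cT$ be a tree with $n-2$ edges. There is a closed orientable Riemannian $n$-manifold $M_\cT$ of nonpositive sectional curvature and of rank one, with irreducible universal cover, such that
\[
\TC_r(M_\cT)=rn-m_r(M_\cT)=(r-1)n+2+s_r(\cT)\qquad\text{for all } r\ge2.
\]
\end{thm}

The diameter of a tree with $n-2\ge 2$ edges can be any integer from $2$ to $n-2$, which gives the following.

\begin{cor}\label{range}
If $n\ge4$ and $n+4\le t\le 2n$, then some closed nonpositively curved $n$-manifold of rank one has topological complexity $t$.
\end{cor}

The lower end of this range is within two of the best possible, because every closed nonpositively curved $n$-manifold which is not flat has $\TC\ge n+2$ (Proposition \ref{nonflat}). For $n\ge4$ we have not decided whether the values $n+2$ and $n+3$ occur in the absence of a Euclidean factor.

Section 2 fixes notation and collects what we need about topological complexity and about flat tori. In Section 3 we deduce Corollary \ref{analytic} and the bound for non-flat manifolds. The manifolds $M_\cT$ are built and analysed in Section 4. Theorem \ref{main} is proved in Section 5, which does not use Sections 3 and 4.

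\section{Notation and preliminaries}

Closed manifolds are taken to be connected. For $r\ge2$ consider the fibration
\[
e_r\colon M^{[0,1]}\to M^r,\qquad e_r(\gamma)=\big(\gamma(0),\gamma(\tfrac1{r-1}),\dots,\gamma(1)\big).
\]

\begin{defn}
The number $\TC_r(M)$ is the smallest $N$ such that $M^r$ is the union of $N+1$ open sets over each of which $e_r$ has a continuous section.
\end{defn}

We shall use the standard facts that $\TC_r(M)\le r\dim M$, that $\TC_r$ is subadditive on products, and that the $d$-torus has $\TC_r=(r-1)d$; see \cite{BGRT}. Our other upper bound comes from an argument which Grant \cite{Gra} applied to compact group actions.

\begin{lem}\label{collapse}
Let $M$ be a closed smooth manifold, and let $q\colon M^r\to B$ be a continuous surjection onto a compact metrizable space. Suppose that each fibre of $q$ is a smooth submanifold over which $e_r$ has a section. Then $\TC_r(M)\le\dim B$.
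\end{lem}

\begin{proof}
By homotopy lifting, $e_r$ has a section over an open tubular neighbourhood $O_b$ of each fibre $q^{-1}(b)$. The set $B\setminus q(M^r\setminus O_b)$ is an open neighbourhood of $b$ whose preimage lies in $O_b$. If $\dim B=N$, the cover of $B$ by these neighbourhoods has an open refinement made up of $N+1$ families of pairwise disjoint sets. Over the preimage of the union of each family, $e_r$ has a section.
\end{proof}

From now on $M$ is a closed Riemannian $n$-manifold of nonpositive sectional curvature, $X$ is its universal cover, and $G$ is the group of deck transformations. For $g\in G\setminus\{1\}$ the displacement function $d_g(x)=d(x,gx)$ is smooth, positive and convex. Its critical points are therefore its minimum points, and they form a non-empty closed convex set $\Min(g)$. We put $\Min(1)=X$, and $\Min(A)=\bigcap_{a\in A}\Min(a)$ for any subgroup $A\le G$.

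\begin{prop}\label{flattorus}
The set $\Min(A)$ is non-empty if and only if $A\cong\Z^m$ for some $m\ge0$. In that case it splits isometrically as $Y\times\R^m$, where $A$ acts trivially on $Y$ and as a lattice of translations on $\R^m$.
\end{prop}

\begin{proof}
The set $\Min(A)$ is closed, convex and $A$-invariant, and every element of $A$ has constant displacement on it. Isometries of constant displacement commute with one another \cite[Theorem II.6.15]{BH}. As $A$ acts freely, it is abelian if $\Min(A)\neq\emptyset$. Abelian subgroups of $G$ are torsion-free and finitely generated \cite[Corollary II.7.6]{BH}. The rest is the Flat Torus Theorem \cite[Theorem II.7.1]{BH}.
\end{proof}

\begin{defn}
For $A\cong\Z^m$, let $M_A$ be the image of $\Min(A)$ in $M$. Then $m_r(M)$ is the largest $m$ for which the union of the sets $(M_A)^r$, over all subgroups $A\cong\Z^m$ of $G$, has full measure in $M^r$.
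\end{defn}

The condition is always met when $m=0$. To bound $m_r(M)$ from above we shall use the next lemma.

\begin{lem}\label{fields}
Let $m=m_r(M)$, and let $U_1,\dots,U_r$ be non-empty open subsets of $M$. There is a subgroup $A\cong\Z^m$ of $G$ such that the interior of $\Min(A)$ meets the preimage of every $U_i$. This interior is convex, and it carries $m$ pointwise linearly independent parallel vector fields.
\end{lem}

\begin{proof}
There are only countably many subgroups isomorphic to $\Z^m$, so for one of them $(M_A)^r$ meets $U_1\times\dots\times U_r$ in a set of positive measure. A closed convex set of positive measure has non-empty interior \cite[Theorem 1.6]{CG}. If $p\in\Min(A)$ and $p'$ is an interior point, then the half-open segment $(p,p']$ consists of interior points, since the geodesic homotheties centred at $p$ are diffeomorphisms of $X$. Hence the interior is convex and dense in $\Min(A)$, and so it meets the preimage of each $U_i$.

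The translations of the factor $\R^m$ in Proposition \ref{flattorus} generate $m$ independent vector fields on the interior. A geodesic segment and its translates in a fixed direction sweep out a flat totally geodesic strip or a line, so these fields are parallel.
\end{proof}

\section{First applications}

\subsection{Analytic metrics}

Analyticity forces the sets $\Min(g)$ to be either very thin or all of $X$. This is a familiar device in nonpositive curvature \cite{BGS}, and it is all that we need.

\begin{proof}[Proof of Corollary \ref{analytic}]
Let $m=m_r(M)$. By Lemma \ref{fields} there is a subgroup $A\cong\Z^m$ such that $\Min(A)$ has non-empty interior. For $a\in A$ the function $d_a^2$ is real analytic and is constant on an open set, so it is constant. Thus $X=\Min(A)$, and Proposition \ref{flattorus} shows that $m\le d$. Theorem \ref{main} now gives $\TC_r(M)\ge rn-d$. If $d=0$ this agrees with the upper bound $rn$.

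The same lower bound applies to all finite covers of $M$. By results of Eberlein \cite{Eb1,Eb2}, one of these covers is diffeomorphic to the product of a $d$-torus and a closed $(n-d)$-manifold. Its complexity is at most $(r-1)d+r(n-d)=rn-d$.
\end{proof}

\subsection{Manifolds which are not flat}

A single point at which the curvature does not vanish already has an effect.

\begin{prop}\label{nonflat}
If $M$ is not flat, then $\TC_r(M)\ge (r-1)n+2$.
\end{prop}

\begin{proof}
Apply Lemma \ref{fields} with every $U_i$ equal to the open set where the curvature tensor $R$ is non-zero. A parallel field is annihilated by all the endomorphisms $R(u,v)$. These are skew-symmetric, so a non-zero one has kernel of dimension at most $n-2$. Hence $m_r(M)\le n-2$.
\end{proof}

\begin{rem}
The inequality in Theorem \ref{main} can be strict. A flat Klein bottle has $m_2=2$, while its topological complexity is $4$ by the theorem of Cohen and Vandembroucq \cite{CV}.
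\end{rem}

\section{Manifolds modelled on trees}

Gromov \cite{Gro} obtained a nonpositively curved $3$-manifold by gluing two copies of the product of a one-holed torus and a circle, interchanging the two circle factors of the boundary. We carry out this gluing along the edges of a tree, using a different circle factor for each edge. The results are high-dimensional graph manifolds, of the kind studied in \cite{FLS} but with two-dimensional bases.

Fix a tree $\cT$ with vertex set $V$ and edge set $E$, where $|E|=n-2\ge1$. For $v\in V$ take a torus with one puncture for each edge at $v$, and give it a complete hyperbolic metric of finite area. If $\varepsilon$ is small, the cusps of all these surfaces have disjoint neighbourhoods $[0,\infty)\times\R/\Z$ with metric $d\rho^2+(\varepsilon e^{-\rho})^2d\theta^2$. Replace $\varepsilon e^{-\rho}$ by a smooth positive function $f(\rho)$ which agrees with it near $0$, has $f''>0$ on $[0,1)$, and is constant on $[1,\infty)$. Cut off each cusp at $\rho=2$, and rescale so that the boundary circles have length one. We obtain a compact surface $S_v$ with a boundary circle $\partial_{v,e}=\R/\Z$ for each edge $e$ at $v$. It is flat on the disjoint closed \emph{collars} $1\le\rho\le2$, and negatively curved everywhere else.

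Write $T=\R/\Z$, and call the Riemannian product $P_v=S_v\times T^E$ a \emph{piece}. For each edge $e=\{v,v'\}$ glue $\partial_{v,e}\times T^E$ to $\partial_{v',e}\times T^E$ by the isometry
\[
\big(\theta,\ t_e,\ (t_{e'})_{e'\neq e}\big)\longmapsto\big(t_e,\ \theta,\ (t_{e'})_{e'\neq e}\big).
\]
The metrics are products near the boundary, so this gives a closed smooth Riemannian $n$-manifold $M=M_\cT$ of nonpositive curvature. It is orientable, because the pieces are orientable and $\cT$ is a tree. We denote by $\Sigma_e\subset M$ the torus along which we glued, and call it, or any of its lifts to $X$, a \emph{wall of type $e$}. Walls are totally geodesic.

A point of a piece is \emph{curved} if it projects to a point of $S_v$ outside the collars. A tangent vector to a piece is \emph{vertical} if it is tangent to $T^E$, and then it has a coordinate vector in $\R^E$. We use the same terms in $X$. The coordinate field $\partial/\partial t_e$ continues smoothly through every wall of type $e'\ne e$. At a wall of type $e$ it becomes tangent to the surface factor of the next piece.

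\begin{lem}\label{rankone}
The universal cover $X$ of $M_\cT$ is irreducible, and $M_\cT$ has rank one.
\end{lem}

\begin{proof}
Suppose that $TX=D\oplus D^\perp$ is a parallel splitting. On each lifted piece let $\Pi$ be the parallel plane field tangent to the surface factor. At a curved point some curvature endomorphism has image $\Pi$ and acts on $\Pi$ as a multiple of a quarter turn. It preserves $D$ and $D^\perp$, so $\Pi$ lies in one of the two, and this remains true throughout the lifted piece. The plane fields of adjacent lifted pieces share the normal line to their common wall. We may therefore assume that all of them lie in $D$.

Now cut $X$ along the walls of type $e$. On each component $\partial/\partial t_e$ is a parallel field, and along a boundary wall it lies in the plane field of the neighbouring piece. Hence it lies in $D$. This holds for all $e$, so $D=TX$ and $X$ is irreducible. The scalar curvature is not constant, so $M_\cT$ is not locally symmetric. By the rank rigidity theorem \cite{Bal,BS}, a closed nonpositively curved manifold with irreducible universal cover is locally symmetric or has rank one.
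\end{proof}

The lower bound for the complexity of $M_\cT$ will come from the following observation.

\begin{lem}\label{crossing}
Let $p,p'\in X$ be curved points, and let $\xi$ be a parallel vector field on a convex open set containing them. Then $\xi(p)$ is vertical, and its $e$-th coordinate is zero whenever the geodesic $[p,p']$ crosses a wall of type $e$.
\end{lem}

\begin{proof}
A parallel field is annihilated by the curvature endomorphisms, so $\xi$ is vertical at every curved point of its domain. The geodesic $[p,p']$ does not lie in a wall. It therefore meets each wall at most once, and does so transversally. The walls divide it into finitely many segments, each contained in a lifted piece. Every one of these segments contains a curved point: the first contains $p$, the last contains $p'$, and the others join distinct boundary components of a lifted piece and so must leave the collars. The vertical distribution of a piece is parallel. Hence $\xi$ is vertical along each segment, with constant coordinates.

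At a wall of type $e$, a vector which is vertical on both sides has $e$-th coordinate zero on both sides, and its remaining coordinates agree. So the coordinate vector of $\xi$ is the same on all the segments, and its $e$-th entry vanishes if a wall of type $e$ is crossed.
\end{proof}

\begin{prop}\label{lower}
We have $m_r(M_\cT)\le n-2-s_r(\cT)$.
\end{prop}

\begin{proof}
Choose a subtree $\cT'$ with $s_r(\cT)$ edges and at most $r$ leaves, and list its leaves as $v_1,\dots,v_r$, with repetitions if necessary. Let $U_i$ be the set of curved points of $P_{v_i}$. Lemma \ref{fields} provides a convex open subset of $X$ which contains a point $p_i$ over each $U_i$ and carries $m_r(M_\cT)$ independent parallel fields. Each edge $e$ of $\cT'$ separates $v_1$ from some $v_i$, and then $[p_1,p_i]$ crosses a wall of type $e$. By Lemma \ref{crossing}, the values of the fields at $p_1$ lie in a subspace of $\R^E$ of codimension $s_r(\cT)$.
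\end{proof}

For the upper bound we collapse $M^r$ along tori of varying dimension. These are the orbits of commuting circle actions, each defined on only part of $M^r$, as in the F-structures of Cheeger and Gromov \cite{CGr}.

\begin{prop}\label{upper}
We have $\TC_r(M_\cT)\le (r-1)n+2+s_r(\cT)$.
\end{prop}

\begin{proof}
The two half-open collars $1<\rho\le2$ next to $\Sigma_e$ form the product of an open interval with $\Sigma_e$. Let $\pi\colon M\to\cT$ project this product onto the open edge $e$, for each $e$, and send the rest of $P_v$ to $v$. For $L\subseteq E$, rotation of the coordinates $t_e$ with $e\in L$ defines a free smooth action of the torus $T^L$ on
\[
M(L)=M\setminus\bigcup_{e\in L}\Sigma_e .
\]
This action preserves the fibres of $\pi$. We let $T^L$ act diagonally on $M(L)^r$.

Removing an open edge $e$ from $\cT$ leaves two closed subtrees, the \emph{sides} of $e$. For $x=(x_1,\dots,x_r)\in M^r$, let $L(x)$ be the set of edges $e$ such that one side of $e$ contains all the points $\pi(x_i)$. Put $x\sim y$ if $y\in T^{L(x)}x$. Since $L(x)$ depends only on the points $\pi(x_i)$, this is an equivalence relation. It is closed. Indeed, suppose that $x^j\to x$ and $t^jx^j\to y$, with $t^j\in T^{L(x^j)}$. After passing to a subsequence, $L(x^j)$ is a constant set $L$ and $t^j$ converges to some $t\in T^L$. The sides are closed, so $L\subseteq L(x)$, and $y=tx$. Thus $B=M^r/{\sim}$ is compact and metrizable. Let $q\colon M^r\to B$ be the quotient map.

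We first check that $e_r$ has a section over each fibre $T^{L}x$ of $q$, where $L=L(x)$. For each $e\in L$ take the side containing the points $\pi(x_i)$. The intersection of these sides is a subtree, and its preimage under $\pi$ is a path-connected subset of $M(L)$ containing $x_1,\dots,x_r$. Choose a path $\gamma$ in this subset with $e_r(\gamma)=x$. Then $tx\mapsto t\gamma$ is the required section.

Next we claim that $|E\setminus L(x)|\le s_r(\cT)$ for every $x$. The edges outside $L(x)$ are those whose interiors meet the convex hull of $\pi(x_1),\dots,\pi(x_r)$. The claim is clear if there is at most one such edge. Otherwise they form a subtree containing the hull. If $\ell$ is a leaf of this subtree and $u$ is its neighbour, then the half-open edge $(u,\ell]$ contains one of the points $\pi(x_i)$, as the hull would otherwise miss it. These half-open edges are disjoint. So the subtree has at most $r$ leaves, which proves the claim.

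Finally we estimate $\dim B$. For $L\subseteq E$, the set $\{x: L(x)=L\}$ is locally closed and $T^L$-invariant, so it is a countable union of compact $T^L$-invariant sets $K$. The image $q(K)$ is homeomorphic to $K/T^L$, which is a subspace of the manifold $M(L)^r/T^L$. Therefore $\dim q(K)\le rn-|L|$. By the claim and the countable closed sum theorem \cite{Eng},
\[
\dim B\le rn-\big(n-2-s_r(\cT)\big),
\]
and Lemma \ref{collapse} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Theorem \ref{main} and Propositions \ref{lower} and \ref{upper} give
\[
(r-1)n+2+s_r(\cT)\le rn-m_r(M_\cT)\le\TC_r(M_\cT)\le (r-1)n+2+s_r(\cT).
\]
The remaining assertions are contained in Lemma \ref{rankone}.
\end{proof}

The loss of complexity cannot be detected in the universal cover, as the next result shows.

\begin{prop}
Each $M_\cT$ has a finite cover $M'$ with $\TC_r(M')=rn$ for all $r\ge2$.
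\end{prop}

\begin{proof}
Choose a non-separating simple closed curve $c_v$ in the interior of each $S_v$. Intersection numbers with the hypersurfaces $c_v\times T^E$ define a surjection $G\to(\Z/2)^V$. Let $M'$ be the corresponding cover. Take a small ball $U\subset M_\cT$ which consists of curved points and misses these hypersurfaces. Let $U_1\subset M'$ be a lift of $U$, and let $U_2=\dots=U_r$ be its image under the deck transformation $(1,\dots,1)$.

A path from $U_1$ to $U_2$ projects to a path in $M_\cT$ which meets every $c_v\times T^E$, and hence crosses every wall $\Sigma_e$. Apply Lemma \ref{fields} to $M'$. By Lemma \ref{crossing} the parallel fields which it provides all vanish at a point over $U_1$. So $m_r(M')=0$, and Theorem \ref{main} applies.
\end{proof}

\begin{rem}
When $\cT$ is a star, $s_r(\cT)=\min(r,n-2)$. In this case $\TC_r(M_\cT)$ is maximal exactly when $r\ge n-2$.
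\end{rem}

\section{Proof of Theorem \ref{main}}

Put $W=X^r$ and $\Gamma=G^r$, so that $W/\Gamma=M^r$. For $C\le G$ write $\Delta(C)\le\Gamma$ for the diagonal copy of $C$, and let $\Delta=\Delta(G)$.

Grant, Lupton and Oprea \cite{GLO} derived lower bounds from the fact that the components of a loop in the domain of a motion planner are freely homotopic. We need the equivariant form of this constraint, which is due to Farber, Grant, Lupton and Oprea \cite{FGLO} for $r=2$ and to Farber and Oprea \cite{FO} in general. Let $\cJ_N$ be the join of $N+1$ copies of the discrete set $\Gamma/\Delta$. It is a countable simplicial complex of dimension $N$ on which $\Gamma$ acts, and the stabilizer $\Gamma_\sigma$ of a simplex $\sigma$ fixes $\sigma$ pointwise.

\begin{lem}\label{join}
If $\TC_r(M)\le N$, then there is a $\Gamma$-equivariant map $W\to\cJ_N$. Each stabilizer $\Gamma_\sigma$ is conjugate to $\Delta(C)$, where $C$ is the centralizer of a finite subset of $G$.
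\end{lem}

\begin{proof}
Lifting paths to $X$ factors $e_r$ through the covering $W/\Delta\to M^r$. So $M^r$ has an open cover $O_0,\dots,O_N$ with a section $\psi_i$ of this covering over each $O_i$. For $w\in W$ lying over $O_i$, let $\omega_i(w)$ be the coset $\gamma\Delta$ determined by $\Delta\gamma^{-1}w=\psi_i(\Gamma w)$. The function $\omega_i$ is equivariant and locally constant. If $(\lambda_i)$ is a partition of unity subordinate to the cover, then $w\mapsto\sum_i\lambda_i(\Gamma w)\,\omega_i(w)$ is the required map.

For the second statement we may assume that $\Delta$ is a vertex of $\sigma$. An element $(c,\dots,c)$ fixes the coset $(g_1,\dots,g_r)\Delta$ if and only if $c$ commutes with every $g_ig_1^{-1}$.
\end{proof}

We shall map part of $\cJ_N$ back to $W$, using convex sets attached to the stabilizers. Let $H\le\Gamma$. A \emph{minimal set} for $H$ is a subset of $W$ which is minimal among the non-empty closed convex $H$-invariant subsets. Let $P(H)$ be the union of all minimal sets for $H$. It is invariant under $H$, and $P(\gamma H\gamma^{-1})=\gamma P(H)$. The next lemma is well known (compare \cite{Mon}).

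\begin{lem}\label{minimal}
Suppose that $H$ acts cocompactly on a non-empty closed convex subset of $W$.
\begin{enumerate}
\item Every non-empty closed convex $H$-invariant set contains a minimal set.
\item The convex hull of two minimal sets $Z$ and $Z'$ is isometric to a product $Z\times[0,\delta]$, with $Z$ and $Z'$ as its two ends and with $H$ acting on the first factor only.
\item The set $P(H)$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ act cocompactly on the closed convex set $Y_0$, and let $Y$ be non-empty, closed, convex and invariant. The intersection of $Y$ with a large closed metric neighbourhood of $Y_0$ has the same four properties, and $H$ acts on it cocompactly. A chain of non-empty closed invariant subsets of it therefore has non-empty intersection. Zorn's lemma gives (1).

The function $d(\cdot,Z')$ is convex and invariant. By minimality, each of its non-empty sublevel sets in $Z$ is all of $Z$, so it is constant on $Z$. Likewise $d(\cdot,Z)$ is constant on $Z'$. The Sandwich Lemma \cite[II.2.12]{BH} now gives the product decomposition, in which $\{z\}\times[0,\delta]$ is the shortest segment from $z$ to $Z'$. Since $H$ permutes these segments, (2) follows. Each slice $Z\times\{t\}$ is equivariantly isometric to $Z$ and so is minimal, which proves (3).
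\end{proof}

For diagonal subgroups, $P(H)$ is negligible except where it is filled by flats.

\begin{lem}\label{thin}
Let $C$ be the centralizer of a finite subset $S$ of $G$. Then $\Delta(C)$ acts cocompactly on a non-empty closed convex subset of $W$, and $P(\Delta(C))\setminus\Min(C)^r$ has measure zero in $W$.
\end{lem}

\begin{proof}
The first statement is a standard property of centralizers \cite{Rua}, and we recall the argument. For large $R$ the set
\[
Y=\{x\in X: d(x,sx)\le R\text{ for all }s\in S\}
\]
is non-empty, closed, convex and $C$-invariant. Let $K\subset X$ be compact with $GK=X$. If $gK$ meets $Y$, then each $g^{-1}sg$ moves some point of $K$ by at most $R$. There are finitely many such tuples $(g^{-1}sg)_{s\in S}$, and the tuple determines the coset $Cg$. Hence $C$ acts cocompactly on $Y$, and $\Delta(C)$ acts cocompactly on the diagonal copy of $Y$ in $W$.

By Lemma \ref{minimal}(1), the diagonal of $W$ contains a minimal set $Z$ for $\Delta(C)$. Let $x=(x_1,\dots,x_r)\in P(\Delta(C))$. By Lemma \ref{minimal}(2) there is a geodesic $x(t)$, $0\le t\le1$, from a point $(z,\dots,z)\in Z$ to $x$, along which every element of $\Delta(C)$ has constant displacement. Fix $c\in C\setminus\{1\}$, and put $f_i(t)=d_c(x_i(t))$. The functions $f_i$ are convex and positive, and $\sum_if_i^2$ is constant. Now
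\[
f_i(\tfrac12)^2\le\Big(\frac{f_i(0)+f_i(1)}2\Big)^2\le\frac{f_i(0)^2+f_i(1)^2}2 ,
\]
and summing over $i$ shows that all of these inequalities are equalities. Thus $f_i(0)=f_i(1)$ for every $i$, that is,
\[
d_c(x_1)=\dots=d_c(x_r)=d_c(z).
\]
If $x\notin\Min(C)^r$, it follows that for some $c\in C\setminus\{1\}$ the point $x$ lies in
\[
\{y\in W: d_c(y_1)=d_c(y_2)>\min d_c\}.
\]
This set is a smooth hypersurface, because $d_c$ has no critical points outside $\Min(c)$. Since $C$ is countable, the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $N=\TC_r(M)$ and $m=rn-N$. We must show that $m_r(M)\ge m$, and we may assume that $m\ge1$. Homology will have coefficients in $\Z/2$.

Write $\cJ=\cJ_N$, and let $\cK$ consist of the simplices $\sigma$ of $\cJ$ with $\cd(\Gamma_\sigma)\ge m$. Stabilizers increase on passing to faces, so $\cK$ is a $\Gamma$-invariant subcomplex. For an invariant subcomplex $\mathcal{L}\subseteq\cJ$ put $B\mathcal{L}=(\mathcal{L}\times W)/\Gamma$, and let $p\colon B\mathcal{L}\to M^r$ be induced by the projection to $W$.

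We first show that
\begin{equation}\label{onto}
p_*\colon H_{rn}(B\cK)\to H_{rn}(M^r)=\Z/2\quad\text{is surjective.}
\end{equation}
The map of Lemma \ref{join} gives a section of $p\colon B\cJ\to M^r$, so it is enough to prove that $H_{rn}(B\cJ,B\cK)=0$. Filter $\cJ$ by the subcomplexes $\cK\cup\cJ^{(j)}$. We have
\[
H_{rn}\big(B(\cK\cup\cJ^{(j)}),\,B(\cK\cup\cJ^{(j-1)})\big)\cong\bigoplus_\sigma H_{rn-j}(W/\Gamma_\sigma)=\bigoplus_\sigma H_{rn-j}(\Gamma_\sigma),
\]
where $\sigma$ runs over representatives of the orbits of $j$-simplices outside $\cK$. For such a simplex $rn-j\ge rn-N=m>\cd(\Gamma_\sigma)$. So all of these groups vanish, and \eqref{onto} follows.

Next we construct a $\Gamma$-equivariant map $\Phi\colon\cK\times W\to W$ whose image lies in
\[
P=\bigcup_{\sigma\in\cK}P(\Gamma_\sigma).
\]
By Lemmas \ref{join} and \ref{thin}, Lemma \ref{minimal} applies to every $\Gamma_\sigma$. A vertex of the second barycentric subdivision of $\cK$ is a chain $\tau=(\sigma_0\subset\dots\subset\sigma_j)$ of simplices of $\cK$. Here $\Gamma_{\sigma_0}\supseteq\dots\supseteq\Gamma_{\sigma_j}$, and the stabilizer of $\tau$ is $\Gamma_{\sigma_j}$. Using Lemma \ref{minimal}(1) repeatedly, choose $Z_0\supseteq\dots\supseteq Z_j$ with $Z_i$ a minimal set for $\Gamma_{\sigma_i}$, and put $Z_\tau=Z_j$. This closed convex set is invariant under the stabilizer of $\tau$, and it is contained in $P(\Gamma_\sigma)$ for every member $\sigma$ of $\tau$. Making the choice for one chain in each orbit and translating, we arrange that $Z_{\gamma\tau}=\gamma Z_\tau$. Let $\phi_\tau\colon W\to Z_\tau$ be the nearest point projection.

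A simplex of the second subdivision is a nested sequence of chains $\tau_0\subset\dots\subset\tau_l$. On this simplex define $\Phi(\cdot,w)$ to be the straight simplex with ordered vertices $\phi_{\tau_0}(w),\dots,\phi_{\tau_l}(w)$, formed by iterated geodesic coning. These maps agree on common faces and depend continuously on $w$, so they define an equivariant map $\Phi$. If $\sigma$ is any member of $\tau_0$, then all of the points $\phi_{\tau_i}(w)$ lie in $P(\Gamma_\sigma)$. That set is convex, so it contains the straight simplex. Hence the image of $\Phi$ lies in $P$.

The geodesic homotopy from the projection $\cK\times W\to W$ to $\Phi$ is equivariant. So the map $B\cK\to M^r$ induced by $\Phi$ is homotopic to $p$, and by \eqref{onto} it is non-zero on $H_{rn}$. The complement of a point in $M^r$ has no homology in this degree, and therefore the map is surjective. As $P$ is $\Gamma$-invariant, we conclude that $P=W$.

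Thus $W$ is the union of countably many sets $\gamma P(\Delta(C))$, where $\gamma\in\Gamma$ and $C$ is the centralizer of a finite subset of $G$ with $\cd(C)\ge m$. By Lemma \ref{thin}, almost every point of $W$ lies in one of the corresponding sets $\gamma\big(\Min(C)^r\big)$. Whenever $\Min(C)$ is non-empty, Proposition \ref{flattorus} shows that $C$ is free abelian, and its rank is $\cd(C)\ge m$. Choose $A\le C$ with $A\cong\Z^m$. Then $\Min(C)\subseteq\Min(A)$, so $\gamma\big(\Min(C)^r\big)$ projects into $(M_A)^r$. Hence almost every point of $M^r$ lies in $(M_A)^r$ for some $A\cong\Z^m$, which means that $m_r(M)\ge m$.
\end{proof}

\begin{rem}
The proof of \eqref{onto} uses the cohomological dimensions of centralizers in the same spirit as \cite{FM,Dra,EFMO}. Curvature enters afterwards, through Lemma \ref{thin}. It shows that a large centralizer contributes nothing to the fundamental class unless it is abelian and its flats fill an open set.
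\end{rem}

\begin{thebibliography}{99}

\bibitem{Bal} W. Ballmann, \emph{Nonpositively curved manifolds of higher rank}, Ann. of Math. (2) \textbf{122} (1985), 597--609.

\bibitem{BGS} W. Ballmann, M. Gromov and V. Schroeder, \emph{Manifolds of nonpositive curvature}, Progr. Math. 61, Birkh\"auser, Boston, 1985.

\bibitem{BGRT} I. Basabe, J. Gonz\'alez, Yu. B. Rudyak and D. Tamaki, \emph{Higher topological complexity and its symmetrization}, Algebr. Geom. Topol. \textbf{14} (2014), 2103--2124.

\bibitem{BH} M. R. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Grundlehren Math. Wiss. 319, Springer, Berlin, 1999.

\bibitem{BS} K. Burns and R. Spatzier, \emph{Manifolds of nonpositive curvature and their buildings}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{65} (1987), 35--59.

\bibitem{CG} J. Cheeger and D. Gromoll, \emph{On the structure of complete manifolds of nonnegative curvature}, Ann. of Math. (2) \textbf{96} (1972), 413--443.

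\bibitem{CGr} J. Cheeger and M. Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded. I}, J. Differential Geom. \textbf{23} (1986), 309--346.

\bibitem{CV} D. C. Cohen and L. Vandembroucq, \emph{Topological complexity of the Klein bottle}, J. Appl. Comput. Topol. \textbf{1} (2017), 199--213.

\bibitem{Dra} A. Dranishnikov, \emph{On topological complexity of hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{148} (2020), 4547--4556.

\bibitem{Eb1} P. Eberlein, \emph{A canonical form for compact nonpositively curved manifolds whose fundamental groups have nontrivial center}, Math. Ann. \textbf{260} (1982), 23--29.

\bibitem{Eb2} P. Eberlein, \emph{Euclidean de Rham factor of a lattice of nonpositive curvature}, J. Differential Geom. \textbf{18} (1983), 209--220.

\bibitem{Eng} R. Engelking, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

\bibitem{EFMO} A. Espinosa Baro, M. Farber, S. Mescher and J. Oprea, \emph{Sequential topological complexity of aspherical spaces and sectional categories of subgroup inclusions}, arXiv:2312.01124.

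\bibitem{Far} M. Farber, \emph{Topological complexity of motion planning}, Discrete Comput. Geom. \textbf{29} (2003), 211--221.

\bibitem{FGLO} M. Farber, M. Grant, G. Lupton and J. Oprea, \emph{Bredon cohomology and robot motion planning}, Algebr. Geom. Topol. \textbf{19} (2019), 2023--2059.

\bibitem{FM} M. Farber and S. Mescher, \emph{On the topological complexity of aspherical spaces}, J. Topol. Anal. \textbf{12} (2020), 293--319.

\bibitem{FO} M. Farber and J. Oprea, \emph{Higher topological complexity of aspherical spaces}, Topology Appl. \textbf{258} (2019), 142--160.

\bibitem{FLS} R. Frigerio, J.-F. Lafont and A. Sisto, \emph{Rigidity of high dimensional graph manifolds}, Ast\'erisque \textbf{372} (2015).

\bibitem{Gra} M. Grant, \emph{Topological complexity, fibrations and symmetry}, Topology Appl. \textbf{159} (2012), 88--97.

\bibitem{GLO} M. Grant, G. Lupton and J. Oprea, \emph{New lower bounds for the topological complexity of aspherical spaces}, Topology Appl. \textbf{189} (2015), 78--91.

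\bibitem{Gro} M. Gromov, \emph{Manifolds of negative curvature}, J. Differential Geom. \textbf{13} (1978), 223--230.

\bibitem{HL} S. Hughes and K. Li, \emph{Higher topological complexity of hyperbolic groups}, J. Appl. Comput. Topol. \textbf{6} (2022), 323--329.

\bibitem{Li} K. Li, \emph{On the topological complexity of toral relatively hyperbolic groups}, Proc. Amer. Math. Soc. \textbf{150} (2022), 967--974.

\bibitem{Mon} N. Monod, \emph{Superrigidity for irreducible lattices and geometric splitting}, J. Amer. Math. Soc. \textbf{19} (2006), 781--814.

\bibitem{Neo} C. Neofytidis, \emph{Topological complexity, asphericity and connected sums}, arXiv:2212.08962.

\bibitem{Rua} K. Ruane, \emph{Dynamics of the action of a CAT(0) group on the boundary}, Geom. Dedicata \textbf{84} (2001), 81--99.

\bibitem{Rud} Yu. B. Rudyak, \emph{On higher analogs of topological complexity}, Topology Appl. \textbf{157} (2010), 916--920.

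\end{thebibliography}

\end{document}
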